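# Passively Mobile Communicating Machines that Use All of Their Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatzigiannakis, Michail, Nikolaou, Pavlogiannis and Spirakis showed that $n$ anonymous agents with $O(f(n))$ bits each, where $f=\Omega(\log n)$, stably compute exactly the symmetric predicates in $NSPACE(nf)$. We prove that $\log n+O(f(n))$ bits give this same class for *every* constructible $f\ge1$. With $O(s)$ states, where $s=O(n)$ is sufficiently regular, the class consists of the symmetric predicates in $NSPACE(s\log(2+n/s))$. For uniform protocols this holds exactly when $s=\Omega(\log n)$. For protocols that may depend on $n$ it holds exactly when $s=\Omega(\log\log n)$. The best previous characterization, by Czerner, Fischer and Guttenberg, covered $\log n\le s\le n^{1-\varepsilon}$. Finally, we show that the uniform characterization is false for arbitrary monotone bounds $s$.

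## 1 Introduction

A population protocol [1] is run by $n$ anonymous agents that meet in pairs, in an order they do not control. With constantly many states, such agents compute exactly the semilinear predicates [2]. In the PM model of Chatzigiannakis *et al.* [6], each agent is a Turing machine. The main theorem of [6] states that
$$PMSPACE(f)=SNSPACE(nf)\qquad\text{for } f=\Omega(\log n),$$
where the prefix $S$ restricts a class to symmetric predicates. The same paper shows that $o(\log\log n)$ bits give only semilinear predicates.

The proof of the main theorem gives every agent an identifier. This costs $\log n$ bits, and the $O$-notation hides how much memory is left over. We use a finer measure, the number $s$ of states. A population has at most $\binom{n+s}{n}$ configurations, so one may hope that it has the power of a nondeterministic machine with space
$$H(n,s)=\log\binom{n+s}{n}.$$
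We prove this and locate the thresholds below which it fails.

### 1.1 Other Previous Work

Bournez, Cohen and Rabie [4] treated polylogarithmically many states. The closest work is that of Czerner, Fischer and Guttenberg [10]. For well-behaved $s$ between $\log n$ and $n^{1-\varepsilon}$, they showed that uniform and non-uniform protocols with $O(s)$ states compute $SNSPACE(s\log n)$. Their theorem leaves out near-linear $s$. They also leave open the non-uniform case $s=o(\log n)$, conjecturing that it includes $SNSPACE(\log n)$.

We build on several known techniques. Counting by repeated squaring is due to Lipton [17]. Czerner [8] made it work for leaderless threshold protocols, by checking once for missing agents and forever for surplus agents. Zero tests that loop over a counted population, and the merging of powers of two, are used in [4, 10]. Restarting when the size estimate grows comes from [6]. Our impossibility proof for few states extends the pumping argument of Czerner, Esparza and Leroux [9] to protocols that need only be correct at one population size.

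## 2 Our Results – Roadmap

Let $UNI(s)$ be the class of predicates stably computed by uniform protocols with $O(s(n))$ states. Let $AWARE(s)$ be the corresponding class for *size-aware* protocols, whose rules may depend on $n$. Sections 3 and 4 give the definitions.

**Theorem 1.**

(a) *Let $f\ge1$ be such that $2^f$ is constructible. Uniform protocols with $n\cdot2^{O(f(n))}$ states compute exactly $SNSPACE(nf)$. So do size-aware protocols.*

(b) *Let $s=O(n)$ be regular. If $s=\Omega(\log n)$, then*
$$UNI(s)=SNSPACE\big(s\log(2+n/s)\big).$$
*Otherwise $UNI(s)=SEMILINEAR$.*

(c) *Let $s=O(n)$ be constructible. Then*
$$AWARE(s)=SNSPACE\big(s\log(2+n/s)\big)$$
*if and only if $s=\Omega(\log\log n)$.*

For constructible bounds, part (a) removes the hypothesis $f=\Omega(\log n)$ from the main theorem of [6]. Parts (a) and (b) fill the range between $n^{1-\varepsilon}$ and $n^{1+\varepsilon}$ states, where neither earlier formula is correct in general. For example, $O(n)$ states give exactly $SNSPACE(n)$, whereas both formulas would suggest $SNSPACE(n\log n)$. The semilinear case of (b) is from [6].

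Part (c) lowers the range of [10] exponentially, to its optimal endpoint. In particular, $O(\log\log n)$ states suffice for all of $SNSPACE(\log n)$. This proves the conjecture of [10], with the rule-generating machine allowed the $O(\log n)$ space needed to hold $n$.

Section 5 shows how to test for the absence of a state using only $O(\log\log n)$ states. Section 6 proves the inclusions of Theorem 1, and Section 7 derives a hierarchy. Section 8 proves the thresholds. It also shows that (b) fails for some monotone $s=\Omega(\log n)$ if the constructibility requirements are dropped (Theorem 7).

## 3 The Model

The communication graph is complete, $n\ge2$, and logarithms are binary. A *protocol* has a set $Q\subseteq\mathbb N$ of states, an input map $X\to Q$ on a finite alphabet $X$, an output map $Q\to\{0,1\}$, and a transition function $\delta:Q^2\to Q^2$.

A *configuration* is a multiset of $n$ states, also viewed as a vector of counts. We write $e_q$ for the unit vector of state $q$. A step applies $\delta$ to two agents, the *initiator* and the *responder*. The *transition* $t=(q,q')$ changes the counts by a vector $\Delta_t$ with entries in $[-2,2]$.

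**Definition 1.** A protocol is *uniform* if its maps are computable in linear space, with states written in binary. It *uses $S(n)$ states* if all states that can occur at size $n$ are smaller than $S(n)$.

A *size-aware* protocol with $S(n)$ states consists of one protocol on $\{0,\dots,S(n)-1\}$ for each size $n$. A single machine, given $n$, must evaluate its maps in space $O(\log n+\log S(n))$.

Thus an agent keeps $\lceil\log S(n)\rceil$ bits between interactions. In [10], only the states that actually occur are counted. Theorem 3 shows that Theorem 1(b) also holds under that convention.

## 4 Stably Computable Predicates

A configuration is *$b$-stable* if all agents output $b$ in every configuration reachable from it. An execution is *fair* if every successor of a configuration that occurs infinitely often also occurs infinitely often. A protocol *stably computes* $p$ at size $n$ if every fair execution on every input $x\in X^n$ reaches a $p(x)$-stable configuration. Only finitely many configurations are reachable in our protocols, so this is equivalent to:

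> **(R)** Every reachable configuration can reach a $p(x)$-stable configuration.

We write $N_a$ for the number of occurrences of $a$ in the input.

The PM classes are recovered as $PMSPACE(f)=\bigcup_cUNI(2^{cf})$. In one direction, take the agent configurations of [6] as states, and let an initiator that is still working make one internal step. This preserves reachability. In the other direction, PM agents exchange their states and evaluate $\delta$.

**Definition 2.** An integer function $s\ge2$ is *constructible* if it is non-decreasing and computable from binary $n$ in space $O(\log n+\log s(n))$. It is *regular* if, in addition, $\ell\mapsto s(2^\ell)$ is constructible and $s(n)=O(s(2^{\lfloor\log n\rfloor}))$.

Bounds such as $\log^kn$, $\sqrt n$, $n/\log n$ and $n$ are regular up to constant factors. Similar hypotheses appear in [10], which allows space $O(s)$ for computing $s$.

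**Lemma 1.**

(i) *$H(n,\sigma)$ is at least each of $\log(n+\sigma)$, $\sigma\log(1+n/\sigma)$ and $n\log(1+\sigma/n)$. With $\mu=\min(n,\sigma)$, it is at most $\mu\log(e(n+\sigma)/\mu)$.*

(ii) *$H$ is monotone, and $H(n+n',\sigma)\le H(n,\sigma)+H(n',\sigma)$.*

(iii) *Let $s=O(n)$ and $h=s\log(2+n/s)$. Then $H(n,Cs)=\Theta(h)$ for each fixed $C\ge1$. For every $c$ there is a $C$ with $H(n,Cs)\ge ch$.*

*Proof.* Part (i) consists of standard binomial estimates, and it implies the first claim of (iii). For (ii), note that $2^{H(n,\sigma)}$ counts the multisets of size $n$ over $\sigma+1$ values, and split a multiset in two.

For the last claim, let $c$ be a positive integer and $u=n/s$. If $u\ge4c^2$, then
$$H(n,2cs)\ge2cs\log(1+\sqrt u)\ge ch.$$
The remaining values of $u$ lie in a compact subinterval of $(0,\infty)$. There $H(n,Cs)/s\ge u\log(1+C/u)$ tends to infinity uniformly as $C\to\infty$, while $h/s$ is bounded. ∎

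For a fixed protocol, let $Q_n$ be the set of states that can occur at size $n$, and let $Q_1$ be the set of input states. The following observation underlies the threshold theorem of [6].

**Lemma 2.** *We have $Q_n\subseteq Q_{n+1}$ and $\delta(Q_n^2)\subseteq Q_{2n}^2$. Hence, if $Q_{2n}=Q_n$, no state outside $Q_n$ occurs at any size.*

*Proof.* An additional agent can stay inactive. Two disjoint groups of $n$ agents can produce any two states of $Q_n$. ∎

## 5 Detecting Absence by Checking a Guessed Layout

Fix an integer $\sigma\ge1$. In this section, one agent is a *leader* and the other $m=n-1$ are *followers*. Section 6 removes this assumption.

### 5.1 Programs

The *record* of a follower consists of its input symbol, a *role*, a *value*, and two bits called *mark* and *tick*. The assignment of roles to followers is the *layout*, and $\#\rho$ is the number of followers with role $\rho$.

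A *program* is a directed graph whose nodes are *locations* and whose edges are *instructions*. An instruction is a partial map on records that preserves the input symbol and the role. The leader traverses the edge by applying this map to a follower in its domain. The identity map gives an unconditional jump. The leader may also branch on its own input symbol.

A run is *complete* if it goes from the entry to an exit. Runs may get stuck, which is harmless because the protocol will let the leader abandon them. We write $\mathbf{loop}\{\cdot\}$ for any number of repetitions, including none. **All claims about programs hold for arbitrary initial values, marks and ticks.**

Each procedure has its own *return role*, whose values are $0$ and the procedure's call sites. A call writes its site into a follower with this role, and a return reads it. There is no recursion, so calls work correctly whenever exactly one follower has the role. Each call site costs $O(1)$ instructions and one value.

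The other roles are:

- *idle* and $\kappa_0,\dots,\kappa_\sigma$, with the single value $0$;
- *registers* $A_i,A_i'$ for $0\le i\le\sigma$ and $Z_j,D_j$ for $0\le j\le3$, with values $0,1$;
- a constant number $K$ of *storage roles*, with values $0,\dots,\sigma$.

The *content* of a register $r$ is the number of its followers with value $1$. The instruction $\mathrm{inc}\ r$ changes one of its values from $0$ to $1$, and $\mathrm{dec}\ r$ does the reverse.

Put $B_i=2^{2^i}$. A layout is *valid* if it satisfies the following equations, taken in this order.

- **(E1)** $\sum_i\#\kappa_i=1$. Let $k$ be the index with $\#\kappa_k=1$, and put $B=B_k$.
- **(E2)** $\#\rho=1$ for the return role $\rho$ of each procedure $\mathrm{Move}(Z_j)$ and each procedure $\mathrm{Move}_i(r)$ with $i\le k$. These procedures are defined below.
- **(E3)** $\#A_i=B_i$ and $\#A'_i=B_i$ for $i=0,\dots,k-1$, followed by $\#Z_j=B$ for each $j$.
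- **(E4)** $m=M$, where $M=B^4-\sum_{j=0}^3\#D_j\,B^j$.

Equation (E4) encodes the exact population size in the layout, although the program is much too small to contain it.

### 5.2 Counting

For $0\le i\le\sigma$ and $r\in\{A_i,A_i',Z_0,\dots,Z_3\}$, we define a procedure $\mathrm{Move}_i(r)$, following Lipton [17]. We abbreviate $\mathbf{loop}\{\mathrm{inc}\ r\};\mathrm{Move}_i(r)$ by $\mathrm{Clear}_i(r)$.

```
Move_0(r):      dec r; dec r

Move_{i+1}(r):  Clear_i(A_i);
                loop { inc A_i;
                       Clear_i(A'_i);
                       loop { inc A'_i; dec r };
                       Move_i(A'_i) };
                Move_i(A_i)
```

The procedure $\mathrm{Move}(Z_j)$ finds a follower with some role $\kappa_i$ and calls $\mathrm{Move}_i(Z_j)$. We define $\mathrm{Clear}(Z_j)$ accordingly. All these procedures together have $O(\sigma)$ instructions.

**Lemma 3.** *Suppose the return roles of levels at most $i$ have one follower each, and $\#A_l=\#A'_l=B_l$ for all $l<i$. Then $\mathrm{Move}_i(r)$ has a complete run if and only if $r$ has content at least $B_i$. Every complete run lowers this content by exactly $B_i$. Apart from $r$, it changes only values of the roles just listed.*

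*Proof.* The case $i=0$ is immediate. Assume the claim for $i$ and the hypotheses for $i+1$. For $r'\in\{A_i,A'_i\}$ we have $\#r'=B_i$. So $\mathrm{Clear}_i(r')$ can always be completed and always leaves content $0$. Likewise, $\mathrm{Move}_i(r')$ can be completed exactly when the content is $B_i$. Operations on one of these two registers do not affect the other.

A complete run of $\mathrm{Move}_{i+1}(r)$ therefore makes exactly $B_i$ outer iterations, each with exactly $B_i$ inner iterations. Such a run exists precisely when $r$ can be decremented $B_i^2=B_{i+1}$ times. ∎

Let $Y$ be a set of followers specified by a condition on ticks or on storage roles and their values. The program $\mathrm{Sweep}(Y)$ has constantly many instructions and calls:

1. Repeatedly unmark a follower or decrement some $D_j$. Then run $\mathrm{Clear}(Z_j)$ for $j=0,\dots,3$.
2. Repeatedly perform one of the following:
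   - (α) mark an unmarked follower outside $Y$, then $\mathrm{inc}\ Z_0$;
   - (β) for some $j$, do $\mathrm{inc}\ D_j$, then $\mathrm{inc}\ Z_j$;
   - (γ) for some $j<3$, do $\mathrm{Move}(Z_j)$, then $\mathrm{inc}\ Z_{j+1}$.
3. Run $\mathrm{Move}(Z_3)$.

It changes neither ticks nor storage values.

**Lemma 4.** *Assume (E1)–(E3). Every complete run of $\mathrm{Sweep}(Y)$ ends with at least $M$ marked followers outside $Y$. If at least $M$ followers lie outside $Y$, some complete run ends with at most $\max(M,0)$ marked followers. In particular, in a valid layout, $\mathrm{Sweep}(Y)$ can be completed if and only if $Y$ is empty.*

*Proof.* Let $T=\sum_j\mathrm{content}(Z_j)B^j$. After step 1 we have $T=0$. Option (α) adds $1$ to $T$. Option (β) adds $B^j$ and can be used at most $\#D_j$ times for each $j$. Option (γ) preserves $T$. Step 3 requires $T\ge B^4$, so (α) is used at least $M$ times.

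Conversely, clear all marks and all $D_j$ in step 1. Make all available additions (β), followed by $\max(M,0)$ additions (α), but stop as soon as $T\ge B^4$. After each addition, carry by (γ) until $Z_0,Z_1,Z_2$ have content below $B$. While $T<B^4$, the content of $Z_3$ is also below $B$, so no increment blocks. Once $T\ge B^4$ and the carries are done, $Z_3$ has content $B$, and step 3 succeeds. ∎

### 5.3 Checking the Layout

We give each equation a *lower test*, for "left side $\ge$ right side", and an *excess test*, for "left side $>$ right side".

- For (E1) and (E2), unmark any number of followers. The lower test then marks one unmarked follower of the relevant roles, and the excess test marks two.
- For a register $r$ in (E3), the lower test is its Clear program. The excess test is Clear followed by $\mathrm{dec}\ r$.
- For (E4), the lower test is $\mathrm{Sweep}(\emptyset)$. The excess test runs this and then marks one more unmarked follower.

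By Lemmas 3 and 4, *if all earlier equations hold*, a test can be completed exactly when its inequality is true.

Whether an equation of level $i$ is required depends on $k$. Under (E1), one instruction verifies either answer by inspecting the $\kappa$-follower. The program Certify runs the lower tests of all required equations in order. The program Refute chooses an equation, verifies that it is required, and runs its excess test. Both have $O(\sigma)$ instructions.

**Lemma 5.** *In a valid layout, Certify can be completed and Refute cannot. In an invalid layout, either no run gets through Certify, or Refute can be completed from all initial values and bits.*

*Proof.* In a valid layout all tests are correct. In an invalid layout, consider the first false equation. Its tests and all earlier tests are correct, and their calls return properly. If its left side is too small, no run passes its lower test. If its left side is too large, Refute can choose its excess test. ∎

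## 6 Exploring $UNI$ and $AWARE$

We use the Immerman–Szelepcsényi theorem [15]: nondeterministic space classes with bound at least $\log n$ are closed under complement.

### 6.1 An upper bound

The first argument is that of [6, 10], with a tighter encoding.

**Theorem 2.** *Let $\sigma$ be constructible. A predicate computed by a uniform or size-aware protocol with at most $\sigma(n)$ states is in $SNSPACE(H(n,\sigma))$.*

*Proof.* If $\sigma\le n$, encode a configuration by its $\sigma$ counts. Otherwise, sort its $n$ states and list the first one and the successive differences. By concavity, $\mu$ natural numbers with sum at most $\nu$ take $O(\mu\log(2+\nu/\mu))$ bits in self-delimiting binary. Both encodings therefore have length $O(H(n,\sigma))$, and a step can be applied within this space.

The machine guesses a path from the initial configuration. Using closure under complement, it verifies that no configuration containing output $0$ is reachable from the endpoint. By (R), this succeeds exactly when the predicate is true. The predicate is symmetric because the agents are anonymous. ∎

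If only the occurring states are counted, as in [10], this proof is insufficient for near-linear $s$. Listing their names may take $s\log s$ bits, which exceeds $H(n,s)$. We avoid storing the list.

**Theorem 3.** *Let $s=O(n)$ be constructible. Suppose a uniform protocol computes $p$, and $Q_n$ consists of $O(s(n))$ states of $O(\log s(n))$ bits each. Then $p\in SNSPACE(h)$, where $h=s\log(2+n/s)$.*

*Proof.* Fix bounds $S=O(s)$ on $|Q_n|$ and $L=O(\log s)$ on the lengths. Let $\partial$ be the set of states of at most $L$ bits that lie outside $Q_n$ and result from a transition on $Q_n^2$. By Lemma 2, $|\partial|\le|Q_{2n}|=O(n)$.

*A short filter.* We construct an $O(h)$-bit test that accepts $Q_n$ and rejects $\partial$, using a cascade of hash tables as in [7]. Consider disjoint sets $V,V'$ of $L$-bit numbers with $|V|\le a$ and $|V'|\le b$. If $a=0$, reject everything.

Otherwise, choose $\varphi$ from a universal family [5] with $2b$ buckets. It has an $O(L+\log b)$-bit description, and two given numbers collide with probability at most $1/(2b)$. So for some $\varphi$, the set
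$$V''=\{q\in V':\varphi(q)\in\varphi(V)\}$$
has at most $a/2$ elements. Store $\varphi$ and $\varphi(V)$. Reject $q$ if $\varphi(q)\notin\varphi(V)$. Otherwise negate the answer of the recursively built filter for $(V'',V)$, with bounds $(\lfloor a/2\rfloor,a)$. This accepts $V$ and rejects $V'$.

For $(Q_n,\partial)$, the first table takes $O(h)$ bits when stored by differences. The later tables take $2S+S+\dots=O(s)$ bits. The hash functions take $O(\log n+\log^2s)$ bits. The total is $O(h)$.

*Regenerating the states.* Given any such filter $F$, consider a list of at most $cS/\log S$ states, initially empty. A move deletes an entry or adds a state. An added state must have at most $L$ bits and be accepted by $F$. It must also be an input state or a result of $\delta$ on two listed states, possibly equal. Let $R_F$ be the set of states that can be listed. The list takes $O(s)$ bits, so both membership and non-membership in $R_F$ can be verified in nondeterministic space $O(h)$.

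For the filter constructed above, $R_F\subseteq Q_n$ by induction on the moves. Conversely, order $Q_n$ by the length of a shortest execution producing each state. Every non-input state results from two earlier states. This gives an acyclic graph with at most $S$ nodes and in-degree at most two. By Hopcroft, Paul and Valiant [14], any node of such a graph can be pebbled with $O(S/\log S)$ pebbles, where a pebble may be placed only if all predecessors carry one. Hence $R_F=Q_n$ for a suitable constant $c$.

*The simulation.* Guess $F$. Verify that $R_F$ contains the input states and has at most $S$ elements. By enumerating $L$-bit numbers, the machine can convert between members of $R_F$ and their ranks. Run the algorithm of Theorem 2 on multisets of ranks. A step that leaves $R_F$ is forbidden on the guessed path and counts as a violation in the stability test.

For every $F$, acceptance exhibits a reachable $1$-stable configuration. For the correct $F$, the simulation is exact. ∎

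### 6.2 A lower bound

We use a whole multiset as one counter, stepping through its values by the standard enumeration of compositions [18]. This works for any ratio of agents to states.

**Lemma 6.** *In a valid layout, a storage role with $t$ followers implements a counter with range $0,\dots,\binom{t+\sigma}{t}-1$. Reset, zero test, increment and decrement each take $O(\sigma)$ instructions. An operation can be completed exactly when it is legal, and every complete run has the correct effect.*

*Proof.* Let $c_v$ followers of the role have value $v$. Order the vectors $(c_\sigma,\dots,c_0)$ lexicographically, and let each represent its position. Write $\mathrm{Sweep}(I)$ for the sweep whose set $Y$ consists of the followers of this role with values in $I$.

The zero test is $\mathrm{Sweep}([1,\sigma])$. Reset repeatedly sets a value to $0$ and then runs the zero test.

To obtain the successor of a vector, take the least value $v$ present, raise one copy to $v+1$, and send the other copies to $0$. There is no successor if $v=\sigma$. The following programs perform this operation and its inverse. Each begins by branching on $v<\sigma$.

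- *Increment.* Run $\mathrm{Sweep}([0,v-1])$ and change one value $v$ to $v+1$. If $v>0$, repeatedly change $v$ to $0$ and then run $\mathrm{Sweep}(\{v\})$.
- *Decrement.* Run $\mathrm{Sweep}([1,v])$ and change one value $v+1$ to $v$. If $v>0$, repeatedly change $0$ to $v$ and then run $\mathrm{Sweep}(\{0\})$.

Correctness follows from Lemma 4. Each branch has constant size. ∎

Fix $p\in SNSPACE(h)$ with $h\ge\log n$. Take machines for $p$ and its complement, and apply the standard encoding of tapes by counters [11]. This gives a nondeterministic machine with a constant number $K$ of counters and with exits $0$ and $1$. Started on the counts $(N_a)_{a\in X}$, it can reach only exit $p(x)$. It can reach that exit with all counters below $2^{c_0h(n)}$, for a constant $c_0$.

The program Eval implements this machine by Lemma 6:

1. Reset all counters. Repeatedly clear a tick, and then verify by a sweep that no follower is ticked.
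2. Repeatedly tick an unticked follower and increment the counter of its input symbol. Verify by a sweep that no follower is unticked.
3. Add the leader's input symbol and run the counter machine.

In a valid layout, Eval can reach only exit $p(x)$. It can reach this exit if the storage roles have enough followers.

**The controller.** The leader's full program has a location *setup* and two disjoint parts. The first is Check, which is Certify followed by Eval. The second is Refute. Each part has its own copy of the procedures, returning only to its own call sites. The two parts use the same roles. They are connected as follows.

- At setup, the leader may repeatedly give a follower any role and value $0$. It may also enter Check.
- From every location of Check, it may jump to setup. At exit $b$ of Check, it sets its output to $b$ and enters Refute.
- From every location of Refute, it may jump to the entry of Refute. The exit of Refute leads to setup.

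We allow some followers to be *frozen*. These have the idle role, and setup cannot change it.

The controller needs only deterministic interactions. The leader stores its input symbol, its output, and one instruction leaving its current location. As responder, it advances to the next such instruction in cyclic order. As initiator, it executes the stored instruction if it applies to the partner. In both cases the follower copies the leader's output. Every execution thus follows a run of the program, and every run can be scheduled.

Each instruction, and each pair of a role and a value, is specified by one of constantly many templates and one index in $[0,\sigma]$. We can therefore number the states below $O(\sigma)$. Given $\sigma$, the transitions are computable in space $O(\log\sigma)$. Call this system $P_\sigma$.

**Lemma 7.** *There are constants $c,n_0$, depending only on the counter machine, with the following property. Let $n\ge n_0$, $\sigma\ge\log\log n$ and $H(n,\sigma)\ge ch(n)$. Start $P_\sigma$ with one leader at setup and arbitrary followers, at most $\log n+1$ of them frozen. Then (R) holds.*

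*Proof.* We first exhibit a good layout. Choose the least $k$ with $B_k^4\ge m$. For large $n$ we have $B_k^2=B_{k-1}^4<m$, so $B_k<\sqrt n$ and $k\le\sigma$. Let the numbers $\#D_j$ be the base-$B_k$ digits of $B_k^4-m$. Equations (E1)–(E4) can then be met by assigning roles to $O(\sqrt n)$ followers.

Give each storage role $t=\lfloor n/(2K)\rfloor$ followers, and leave the rest idle. For large $n$ there are enough unfrozen followers, and $n\le3Kt$. With $c=3Kc_0$, Lemma 1(ii) gives $H(t,\sigma)\ge c_0h(n)$. So Check can reach exit $p(x)$ on this layout.

Call a configuration *final* if its layout is valid and its leader is in Refute with output $p(x)$. We have shown that a final configuration is reachable from setup. By Lemma 5, the leader of a reachable final configuration never leaves Refute. Once it has met every follower, the configuration is $p(x)$-stable.

Now take any reachable configuration. If the leader is outside Refute, it can reach setup. Otherwise, it obtained its output by completing Check on the current layout. If this layout is valid, the configuration is final. If it is invalid, Lemma 5 lets the leader restart Refute, complete it, and reach setup. ∎

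**Theorem 4.** *Let $p\in SNSPACE(h)$ with $h\ge\log n$, and let $c$ be as in Lemma 7. Let $\sigma$ be constructible, with $\sigma(n)\ge\log\log n$ and $H(n,\sigma(n))\ge ch(n)$ for all large $n$. Then $p\in AWARE(\sigma)$. Moreover, $p\in UNI(\sigma)$ in each of these cases:*

(A) *$\sigma$ is regular and $\sigma=\Omega(\log n)$;*

(B) *$\sigma(n)\ge n$ for all $n$.*

*Proof.* It suffices to treat $n\ge n_1$, for a constant $n_1$. Indeed, the predicates "$n<n_1$" and "$n<n_1$ and $p$" are semilinear, so they have constant-state protocols [1]. Run these in parallel with the main protocol, and use the second output whenever the first is $1$. Property (R) is preserved, because the components can be stabilized one after another.

*Size-aware protocols.* Use $P_{\sigma(n)}$, with every agent initially a leader at setup. When two leaders meet, one returns to setup and the other becomes an idle follower. A configuration with a single leader is always reachable. The first such configuration in any execution has its leader at setup, so Lemma 7 gives (R).

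*Uniform protocols.* Every agent starts as a *ruler* of weight $1$. A ruler also carries the record and output of a frozen follower. Every non-ruler has a *tag* $j\ge1$ and a state of $P_{2^j}$. Agents always retain their input symbols.

Put $w^*=2^{\lfloor\log n\rfloor}$ in case (A) and $w^*=n$ in case (B). Choose an integer constant $C_0$ with $\sigma(n)\le C_0\sigma(w^*)$. An interaction follows the first applicable rule below, and otherwise does nothing.

1. Two rulers merge, provided in case (A) that their weights are equal. One takes the sum of the weights. The other becomes a leader at setup with tag $1$.
2. A non-ruler with tag $j$ that meets a ruler of weight $w$ with $2^j<C_0\sigma(w)$ becomes a leader at setup with tag $j+1$.
3. When two leaders with equal tags meet, one returns to setup and the other becomes an idle follower with that tag.
4. A leader with tag $j$ interacts according to $P_{2^j}$ with a ruler or with a follower of tag $j$.

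The weights sum to $n$ and never exceed $w^*$. When no merge is possible, there are at most $\log n+1$ rulers, and one has weight $w^*$. Let $j^*$ be the least $j\ge1$ with $2^j\ge C_0\sigma(w^*)$. By monotonicity, no tag exceeds $j^*$.

Call a configuration *settled* if no merge is possible, all tags equal $j^*$, and there is exactly one leader. Exhausting rules 1, 2 and 3 in this order reaches a settled configuration. Here a leader remains because every non-ruler acquires its tag as a leader, and rule 3 keeps one. In a settled configuration only rule 4 applies.

The step that first settles a configuration uses one of rules 1–3. It therefore leaves the unique leader at setup. Since $2^{j^*}\ge\sigma(n)$, Lemma 7 gives (R).

It remains to check the resources. Number the states of tag $j$ in a block $[C2^j,C2^{j+1})$, for a large constant $C$. Number ruler states by $\log w$ in case (A) and by $w$ in case (B), together with their constant-size data. Interleave the two numberings by parity. All occurring states are then $O(\sigma(n))$.

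For rule 2, let $\lambda$ be the length of the ruler's state. The machine computing $\sigma(w)$ uses at most $C'(\lambda+\log\sigma(w))$ cells, for a constant $C'$. Run it within $C'(\lambda+j)$ cells. If it overflows, then $\sigma(w)>2^j$ and the rule applies. Otherwise compare directly. Hence all rules are computable in linear space. ∎

*Proof of the equalities in Theorem 1.* For (a), Lemma 1(i) gives
$$Cnf\le H(n,n2^{Cf})\le n(Cf+3).$$
Apply Theorem 2, and apply Theorem 4 in case (B) with $\sigma=n2^{Cf}$ and $C$ large. For (b) and (c) at or above their thresholds, use $\sigma=Cs$ and Lemma 1(iii) in the same two theorems. The cases below the thresholds are proved in Section 8. ∎

## 7 Space Hierarchy

We use the unary hierarchy theorem [13]. If $h\ge\log n$ is space constructible and $h'=o(h)$ is computable, then some unary language is in $NSPACE(h)\setminus NSPACE(h')$.

**Theorem 5.** *If $f,g$ are as in Theorem 1(a) and $g=o(f)$, then $\log n+O(f)$ bits per agent compute strictly more than $\log n+O(g)$ bits. If $s$ is regular, $s=\Omega(\log n)$ and $s=O(n)$, then $UNI(t)\subsetneq UNI(s)$ for every constructible $t=o(s)$.*

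*Proof.* Unary predicates are symmetric, so the first claim follows from Theorem 1(a). For the second, write $t=\eta s$ with $\eta\to0$. Then
$$t\log(2+n/t)\le\eta s\big(\log(2+n/s)+\log(1/\eta)\big)=o\big(s\log(2+n/s)\big).$$
Apply Theorem 2 and Theorem 1(b). ∎

Thus, in the second range, any additive gain in bits that tends to infinity increases the computational power. The hierarchy of [6] needs a multiplicative gain that tends to infinity.

## 8 Thresholds in Computability

### 8.1 The $\log n$ Threshold for Uniform Protocols

We recall the argument of [6]. By Lemma 2, either only finitely many states ever occur, or $|Q_n|\ge\lfloor\log n\rfloor$ for all $n$. If $s\ne\Omega(\log n)$, a uniform protocol with $O(s)$ states is therefore finite. Finite protocols compute exactly the semilinear predicates [1, 2]. This completes Theorem 1(b).

### 8.2 The $\log\log n$ Threshold for Size-Aware Protocols

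The next lemma specializes the improvement of Rackoff's coverability bound by Künnemann *et al.* [16]. We include their argument to obtain the dependence on $d$ that we need.

**Lemma 8.** *For protocols with at most $d$ states there is a bound $\Lambda=2^{O(2^dd\log d)}$ with the following property. If $\mu$ is $0$-stable and $\nu\ge0$ is supported on states $q$ with $\mu(q)\ge2\Lambda$, then $\mu+\nu$ is $0$-stable.*

*Proof.* Let $I$ be a set of states and $v\in\mathbb N^I$. An *$I$-witness* from $v$ is a transition sequence whose last transition produces a state with output $1$. It must be executable from $v$ when the states outside $I$ are in unlimited supply. Put
$$\Lambda_0=1,\qquad\Lambda_i=i!\prod_{j<i}(2\Lambda_j)+\Lambda_{i-1}.$$
We show by induction on $i=|I|$ that a shortest $I$-witness has length at most $\Lambda_i$. The case $i=0$ is clear.

Call a vector *thin* if, for every $j<i$, its $(j+1)$-th smallest entry is below $2\Lambda_j$. There are at most $i!\prod_{j<i}(2\Lambda_j)$ thin vectors. A shortest witness fires its transitions from distinct vectors, so we are done if all of these are thin.

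Otherwise, take the first vector that is not thin. Let $j$ be a violating index, and let $J$ consist of the $j$ smallest coordinates. The rest of the witness is a $J$-witness, so it can be replaced by one of length at most $\Lambda_j\le\Lambda_{i-1}$. The replacement is also an $I$-witness, because the other entries are at least $2\Lambda_j$. This proves the bound.

For $i\le d$ we have $\log\Lambda_i\le O(d\log d)+\sum_{j<i}\log\Lambda_j$, so $\Lambda=\Lambda_d$ has the stated size. If $\mu+\nu$ were not $0$-stable, it would have a witness of length at most $\Lambda$. This witness would also be executable from $\mu$, a contradiction. ∎

**Theorem 6.** *Let $0<\varepsilon<1$. For every sufficiently large $n$, there is a size $n'\in[n/2,n]$ at which no protocol with at most $(1-\varepsilon)\log\log n$ states stably computes $(N_a^2\ge N_b)$.*

*Proof.* Put $d=\lfloor(1-\varepsilon)\log\log n\rfloor$ and $G=(2d^2+4)^d$. Both $G$ and the bound $\Lambda$ of Lemma 8 are $n^{o(1)}$. Suppose every size in $[n/2,n]$ has a correct protocol with at most $d$ states.

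*Pumping at one size.* Fix a size $n'$ and its protocol, and delete the states that occur at no size. By Lemma 2, each remaining state can be produced from at most $2^d$ agents.

Take the input with $N_a=a_0=\lfloor n^{1/3}\rfloor$ and $N_b=n'-a_0$. Its correct output is $0$. Using disjoint groups with at most $2Gd2^d=n^{o(1)}$ agents in total, reach a configuration $\gamma$ with at least $2G$ agents in every state. Continue from $\gamma$ to a $0$-stable configuration $\mu$.

Let $e_a,e_b$ be the unit vectors of the input states. Consider the homogeneous system
$$\nu=\alpha e_a+\beta e_b+\sum_t\zeta_t\Delta_t$$
in natural unknowns $(\alpha,\beta,\zeta,\nu)$. Our execution gives a solution with $\alpha=a_0$ and $\nu=\mu$.

Pottier's theorem [19] concerns homogeneous integer systems with at most $d$ rows, each of $1$-norm at most $\rho$. It states that every natural solution is a sum of natural solutions of $1$-norm at most $(1+\rho)^d$. Here $\rho\le2d^2+3$, so our solution splits into summands of norm at most $G$.

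At least $a_0/G$ summands have $\alpha>0$. At most $2\Lambda d$ summands have $\nu(q)>0$ for some $q$ with $\mu(q)<2\Lambda$. Since $a_0/G>2\Lambda d$, some summand $(\alpha,\beta,\zeta,\nu)$ has $\alpha>0$ and has $\nu$ as in Lemma 8.

Its at most $G$ transitions can be executed in any order from any configuration containing $\gamma$. Thus, for every $j\ge0$,
$$\gamma+j(\alpha e_a+\beta e_b)\ \to^*\ \gamma+j\nu\ \to^*\ \mu+j\nu.$$
So the protocol can reach a $0$-stable configuration on every input $(a_0+j\alpha,\ n'-a_0+j\beta)$.

*Comparing sizes.* Pumping changes the size, so there is no contradiction yet. Colour each $n'$ by its protocol, its pair $(\alpha,\beta)$, and the residue of $n'$ modulo $\alpha+\beta$. There are at most $d^{O(d^2)}(G+1)^3=n^{o(1)}$ colours. Some colour therefore contains sizes $n_1<n_2$ with $n_2-n_1\ge n^{1-o(1)}$.

Pump from $n_1$ with $j=(n_2-n_1)/(\alpha+\beta)\ge n^{1-o(1)}$. The resulting input has size $n_2$, where the same protocol is correct. It satisfies $N_a^2\ge n\ge N_b$, yet it can reach a $0$-stable configuration. This is a contradiction. ∎

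Suppose $s$ is non-decreasing and $s\ne\Omega(\log\log n)$. For each constant $C$, there are arbitrarily large $n$ with $Cs(n')\le\frac12\log\log n$ for all $n'\le n$. By Theorem 6, $AWARE(s)$ misses a symmetric predicate computable in logarithmic space. Since $s\log(2+n/s)=\Omega(\log n)$, this completes Theorem 1(c).

### 8.3 Arbitrary Space Bounds

One might expect Theorem 1(b) to hold for every monotone $s$, with agents taking more states on demand. The obstacle is that the number of agents needed to produce a state can be approximated in very little space. We show this by a linear relaxation, in the spirit of continuous Petri nets [12].

Consider a protocol with $d$ states and a single input state $q_1$. Given $n$, let $R$ be the smallest set that contains $q_1$ and is closed under the following rule. Add $q$ if there are reals $z_t\ge0$, indexed by the transitions $t\in R^2$, such that
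$$ne_{q_1}+\sum_tz_t\Delta_t\ge e_q.\tag{1}$$

**Lemma 9.** *We have $Q_n\subseteq R\subseteq Q_{4d^3n}$. Given access to $\delta$, the set $R$ is computable in deterministic space $O(d\log d+\log n)$.*

*Proof.* If an execution at size $n$ produced a state outside $R$, its transition counts up to the first such step would satisfy (1). Hence $Q_n\subseteq R$.

After adding slack variables, a feasible system (1) has a basic feasible solution, supported on $d$ independent columns. In particular, at most $d$ of the $z_t$ need be non-zero. Enumerating the bases takes $O(d\log d)$ bits. Each basis is tested by Cramer's rule, since integer determinants are computable in space polylogarithmic in the input length [3]. The current set $R$ takes $d$ bits. This proves the space bound.

List $R$ as $q_1,q_2,\dots$ in order of insertion, and put $J=2d^2+2$. We construct an execution in stages. After stage $j$, each of $q_1,\dots,q_j$ will have at least $J-2dj$ agents. Stage 1 takes $J$ input agents.

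At stage $j\ge2$, take $Jn$ fresh agents and a solution of (1) for $q_j$ that uses at most $d$ transitions on earlier states. Let $\tau$ increase from $0$ to $J$, and fire $t$ whenever $\tau z_t$ reaches a positive integer. Each firing count stays within $1$ of $\tau z_t$. If $C$ is the configuration before the stage, the current vector is therefore at least
$$C+Jne_{q_1}+\tau\sum_tz_t\Delta_t-2d\mathbf 1\ \ge\ C+\tau e_{q_j}-2d\mathbf 1.$$
Each earlier state keeps at least $J-2dj\ge2$ agents, so every firing is possible. At the end, $q_j$ has at least $J-2d$ agents. All stages together use at most $dJn\le4d^3n$ agents. ∎

**Theorem 7.** *There is a computable non-decreasing function $s$, depending only on $\lfloor\log n\rfloor$, such that $\lfloor\log n\rfloor\le s(n)\le\log^4n$ and*
$$SNSPACE\big(s\log(2+n/s)\big)\not\subseteq UNI(s).$$

*Proof.* Put $\ell_i=2^{4^i}$ and $n_i=2^{\ell_i}$ for $i\ge1$, so that $\ell_{i+1}=\ell_i^4$. Using a standard pairing, let each $i$ encode an input state and machines for a transition function and an output map. Arrange that every such description occurs for infinitely many $i$.

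Define a finite protocol $T_i$ on the states below $\ell_i^{3/2}$ and one additional state $\top$. Its maps are obtained by simulating description $i$ in space $\ell_i$. A failed simulation gives a fixed default answer, and every state that is too large is replaced by $\top$. The state $\top$ has output $0$, and interactions involving it do nothing. For a fixed uniform protocol, the simulations succeed for all large indices $i$ that encode it.

Call $i$ *quiet* if the set $R$ of Lemma 9, for $T_i$ and $n_i$, omits $\top$. This is decidable in space $O(\ell_i^2)$. Define
$$s(n)=\max\Big(\{\lfloor\log n\rfloor\}\cup\{\ell_i^4: i\text{ is quiet and }n_i\le n\}\Big).$$
Let the unary predicate $p$ hold exactly at those $n_i$ for which $i$ is quiet and $T_i$, at size $n_i$, can reach a $0$-stable configuration.

Whether $n=n_i$ for a quiet $i$ is decidable in space $O(\log^2n)$. If so, a configuration of $T_i$ takes $O(\ell_i^{5/2})$ bits. Savitch's algorithm [20], which decides reachability in the square of this space, then computes $p$ in space $O(\ell_i^5)=O(s(n)\log n)$. Since $s$ is polylogarithmic, $p\in SNSPACE(s\log(2+n/s))$.

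Suppose a uniform protocol computes $p$ with $O(s)$ states, and take a large index $i$ that encodes it.

If $i$ is quiet, then $\top$ does not occur at size $n_i$. So $T_i$ agrees with the protocol at that size, and $p(n_i)$ is the opposite of the protocol's output.

If $i$ is not quiet, Lemma 9 produces $\top$ from $O(\ell_i^{9/2}n_i)\le n_i^2$ agents. The protocol then uses more than $\ell_i^{3/2}$ states at size $n_i^2$. But $s(n_i^2)=2\ell_i$, so this violates the bound $O(s)$ for large $i$.

Both cases are impossible. ∎

## 9 Conclusions – Future Research Directions

For the bounds in Theorem 1, a population has the power of a nondeterministic machine whose space is the logarithm of its number of configurations. This holds down to $\log n$ states for uniform protocols and down to $\log\log n$ states for size-aware protocols. Both endpoints are optimal, and the uniform statement needs some hypothesis beyond monotonicity.

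We have not determined the weakest such hypothesis. Nor have we characterized $AWARE(s)$ below $\log\log n$ states. Finally, our protocols rely on fairness to guess a valid layout and are very slow under a random scheduler. How much of their power remains when they must stabilize in polynomial expected time?

## References

1. D. Angluin, J. Aspnes, Z. Diamadi, M. Fischer, R. Peralta. Computation in networks of passively mobile finite-state sensors. *Distributed Computing* 18, 2006.
2. D. Angluin, J. Aspnes, D. Eisenstat, E. Ruppert. The computational power of population protocols. *Distributed Computing* 20, 2007.
3. S. Berkowitz. On computing the determinant in small parallel time using a small number of processors. *Information Processing Letters* 18, 1984.
4. O. Bournez, J. Cohen, M. Rabie. Homonym population protocols. *Theory of Computing Systems* 62, 2018. arXiv:1602.03540.
5. J. L. Carter, M. Wegman. Universal classes of hash functions. *JCSS* 18, 1979.
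6. I. Chatzigiannakis, O. Michail, S. Nikolaou, A. Pavlogiannis, P. Spirakis. Passively mobile communicating machines that use restricted space. *Theoretical Computer Science* 412, 2011. arXiv:1012.2440.
7. B. Chazelle, J. Kilian, R. Rubinfeld, A. Tal. The Bloomier filter: an efficient data structure for static support lookup tables. *SODA*, 2004.
8. P. Czerner. Breaking through the Ω(n)-space barrier: population protocols decide double-exponential thresholds. *DISC*, 2024. arXiv:2204.02115.
9. P. Czerner, J. Esparza, J. Leroux. Lower bounds on the state complexity of population protocols. *Distributed Computing* 36, 2023. arXiv:2102.11619.
10. P. Czerner, V. Fischer, R. Guttenberg. The expressive power of uniform population protocols with logarithmic space. *SAND*, 2025. arXiv:2408.10027.
11. P. Fischer, A. Meyer, A. Rosenberg. Counter machines and counter languages. *Mathematical Systems Theory* 2, 1968.
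12. E. Fraca, S. Haddad. Complexity analysis of continuous Petri nets. *Fundamenta Informaticae* 137, 2015.
13. V. Geffert. Space hierarchy theorem revised. *Theoretical Computer Science* 295, 2003.
14. J. Hopcroft, W. Paul, L. Valiant. On time versus space. *JACM* 24, 1977.
15. N. Immerman. Nondeterministic space is closed under complementation. *SIAM J. Computing* 17, 1988. R. Szelepcsényi. The method of forced enumeration for nondeterministic automata. *Acta Informatica* 26, 1988.
16. M. Künnemann, F. Mazowiecki, L. Schütze, H. Sinclair-Banks, K. Węgrzycki. Coverability in VASS revisited: improving Rackoff's bound to obtain conditional optimality. *ICALP*, 2023.
17. R. Lipton. The reachability problem requires exponential space. Technical Report 62, Yale University, 1976.
18. A. Nijenhuis, H. Wilf. *Combinatorial Algorithms*, 2nd ed. Academic Press, 1978.
19. L. Pottier. Minimal solutions of linear Diophantine systems: bounds and algorithms. *RTA*, 1991.
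20. W. Savitch. Relationships between nondeterministic and deterministic tape complexities. *JCSS* 4, 1970.
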